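\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Squeezing at a piecewise Levi flat boundary]{Squeezing convex domains with piecewise Levi flat boundary, without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Pu and Wang: on a bounded convex domain in $\mathbb{C}^2$ with piecewise Levi flat boundary, the squeezing function corresponding to the polydisk tends to $1$ at every generic boundary point. The scaling method is replaced by two explicit embeddings into products of planar domains, namely the identity and $(z,w)\mapsto(z,(1-z^{\epsilon})w)$. From complex analysis we need only the Riemann mapping theorem and the Schwarz lemma.
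\end{abstract}

\maketitle

\section{Introduction}

The squeezing function of Deng, Guan and Zhang \cite{DGZ1} measures how closely a bounded domain in $\CC^n$, seen from one of its points, resembles the unit ball. A basic result is that it tends to $1$ at the boundary of a strongly pseudoconvex domain (see \cite{DGZ2,DFW}). Gupta and Pant \cite{GP} studied the analogous function $T_\Omega$ in which the model is the polydisk.

For the polydisk, the natural boundaries are the piecewise Levi flat ones. Kim \cite{Kim} showed that a bounded generic convex domain in $\CC^2$ with such a boundary is biholomorphic to the bidisk once its automorphism group is non-compact, and Fu and Wong \cite{FW} weakened convexity to simple connectivity. Mittal and Verma \cite[Theorem 7.1]{MV} found the limit of Fridman's invariant at the generic corners of an analytic polyhedron. That invariant concerns embeddings of the polydisk into the domain, whereas a lower bound for $T_\Omega$ requires an embedding of the whole domain into the polydisk. Recently, Pu and Wang \cite[Theorem 1.1]{PW} constructed such embeddings and obtained the following theorem, of which we give a simpler proof.

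\begin{thm}\label{main}
Let $\Omega\subset\CC^2$ be a bounded convex domain with piecewise Levi flat boundary. Then at every generic point $p\in\partial\Omega$,
\[
\lim_{x\to p}T_\Omega(x)=1.
\]
\end{thm}

The proof in \cite{PW}, which is the only one we know of, rescales $\Omega$ along a sequence tending to $p$, identifies the limit domain, and then embeds the rescaled domains. It uses a compactness theorem for the space of convex domains, a continuity property of $T_\Omega$ on that space, the Levi foliation and Carath\'eodory's kernel theorem. We use none of these, and we take no limits of domains.

Our argument rests on two observations. First, near any boundary point, $\Omega$ is the intersection of the cylinders $\Omega+L$, where $L$ runs over the complex tangent lines at that point (Lemma \ref{cyl}). These cylinders are defined globally and contain $\Omega$, so there are no local graphs to compute or to glue. At a generic singular point their intersection is biholomorphic to the bidisk, and the inclusion map already proves the theorem. Second, at a smooth point and in suitable affine coordinates, a single map
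\[
(z,w)\longmapsto\bigl(z,(1-z^\epsilon)w\bigr)
\]
serves all nearby points at once, with $\epsilon$ fixed by the desired lower bound for $T_\Omega$.

Several ingredients have earlier sources. The local product structure of a convex Levi flat hypersurface is known, even in the $C^1$ case, by Nikolov and Thomas \cite{NT}. The Hessian and connectedness arguments in Lemma \ref{cyl} are adapted from \cite[Lemma 4.1 and Theorem 4.2]{PW}. The idea of multiplying $w$ by a zero-free function of $z$ with values close to $[0,1]$ comes from \cite[Theorem 4.5]{PW}, where a sequence of such functions is tuned to the scaling parameters. Bounding a squeezing function from below by means of Poincar\'e disks is a standard device, used in \cite{DGZ1} for planar domains and in \cite{GK} for their products. All that we need of these is proved below.

\begin{rmk}
The proof gives slightly more than Theorem \ref{main}.
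\begin{enumerate}
\item At a generic singular point $p$, it gives the rate $1-T_\Omega(x)\leq C|x-p|$.
\item The limit is $1$ at every boundary point of index at most $2$, generic or not. Indeed, at a non-generic point of index $2$ the two complex tangent lines coincide, so Theorem \ref{smooth} applies.
\end{enumerate}
\end{rmk}

Section \ref{sec2} contains the definitions and a lemma on Poincar\'e disks. In Section \ref{sec3} we describe $\Omega$ by cylinders, and then prove the singular part and the smooth part of Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{enumerate}
\item We write $\DD=\{\zeta\in\CC:|\zeta|<1\}$, and $\pi_1,\pi_2:\CC^2\to\CC$ for the coordinate projections.
\item $\langle\cdot,\cdot\rangle$ is the real Euclidean inner product on $\CC^2=\mathbb{R}^4$, and $\dist$ is the Euclidean distance.
\item For sets $A,B$ and a scalar $\tau$, we put $A+B=\{a+b:a\in A,\ b\in B\}$ and $\tau A=\{\tau a:a\in A\}$.
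\end{enumerate}

\subsection{Piecewise smooth boundary}
We keep the terminology of \cite{PW}. A bounded domain $\Omega\subset\CC^2$ has \emph{piecewise $C^2$-smooth boundary} if
\[
\Omega=\{x\in U:\rho_1(x)<0,\dots,\rho_k(x)<0\},
\]
where the $\rho_j$ are real $C^2$ functions on a neighborhood $U$ of $\overline\Omega$, and at each point the differentials of those $\rho_j$ that vanish there are $\mathbb{R}$-linearly independent. When $\rho_j(x)=0$, we denote the complex tangent line of $\{\rho_j=0\}$ at $x$ by
\[
L_j(x)=\{v\in\CC^2:\partial\rho_j(x)(v)=0\}.
\]
The boundary is \emph{piecewise Levi flat} if, whenever $\rho_j(x)=0$, the Levi form of $\rho_j$ at $x$ vanishes on $L_j(x)$.

\begin{defn}
For $q\in\partial\Omega$, let $I(q)=\{j:\rho_j(q)=0\}$. The cardinality of $I(q)$ is the \emph{index} of $q$. Points of index $1$ are called \emph{smooth}, and the others \emph{singular}. The point $q$ is \emph{generic} if the forms $\partial\rho_j(q)$, $j\in I(q)$, are $\CC$-linearly independent.
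\end{defn}

In particular, a generic point in $\CC^2$ has index $1$ or $2$.

\subsection{Squeezing function}
For a bounded domain $\Omega\subset\CC^2$ and $x\in\Omega$, the number $T_\Omega(x)\in(0,1]$ is the supremum of all $r$ for which there is an injective holomorphic map $F:\Omega\to\DD^2$ with $F(x)=0$ and $r\DD^2\subset F(\Omega)$. It is a biholomorphic invariant, so we may change complex affine coordinates freely.

Let $G\subset\CC$ be a bounded convex domain, let $a\in G$, and let $\varphi:\DD\to G$ be a Riemann map with $\varphi(0)=a$. The closed Poincar\'e disk in $G$ with center $a$ and radius $R>0$ is the compact set
\[
\Delta_G(a,R)=\varphi\bigl(\{|\zeta|\leq\tanh R\}\bigr).
\]

\begin{lemma}\label{disk}
Let $G,G_1,G_2\subset\CC$ be bounded convex domains, and let $R>0$.
\begin{enumerate}
\item If $f:\Omega\to G_1\times G_2$ is injective and holomorphic, $f(x)=(a_1,a_2)$, and $\Delta_{G_1}(a_1,R)\times\Delta_{G_2}(a_2,R)\subset f(\Omega)$, then $T_\Omega(x)\geq\tanh R$.
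\item If $0\notin G$ and $a\in G$, then $|z|\leq e^{2R}|a|$ for all $z\in\Delta_G(a,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $F=(\varphi_1^{-1}\times\varphi_2^{-1})\circ f$, where $\varphi_j:\DD\to G_j$ is a Riemann map with $\varphi_j(0)=a_j$.

For (2), rotate $G$ into the right half-plane and put $r=\tanh R$. The Schwarz lemma, applied to $(\varphi-a)/(\varphi+\bar a)$, gives $|z-a|\leq r|z+\bar a|$ on $\Delta_G(a,R)$. Hence $|z|\leq\frac{1+r}{1-r}|a|=e^{2R}|a|$.
\end{proof}

\section{Geometry of bounded convex domains}\label{sec3}

Throughout this section, $\Omega\subset\CC^2$ is a bounded convex domain with piecewise Levi flat boundary. We begin with a local description of $\Omega$ that holds at every boundary point, generic or not.

\begin{lemma}\label{cyl}
Let $q\in\partial\Omega$. Then $q\notin\Omega+L_j(q)$ for each $j\in I(q)$, and there is an open ball $B$ centered at $q$ such that
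\begin{equation}\label{eq:cyl}
B\cap\Omega=B\cap\bigcap_{j\in I(q)}\bigl(\Omega+L_j(q)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Complete the functions $\rho_j$, $j\in I(q)$, to real $C^2$ coordinates that map a neighborhood $V$ of $q$ onto an open cube centered at $0$. Take $V$ so small that the other $\rho_j$ are negative on it. In these coordinates one sees that each face
\[
M_j=\{x\in V:\rho_j(x)=0,\ \rho_l(x)<0\text{ for }l\neq j\},\qquad j\in I(q),
\]
is connected and has $q$ in its closure, and that the closures $\overline{M}_j$ cover $V\cap\partial\Omega$.

We first show that $L_j$ is constant on $M_j$. Let $x\in M_j$, and let $H$ be the real Hessian of $\rho_j$ at $x$. Since $\rho_j$ defines the convex domain $\Omega$ near $x$, the form $\langle H\cdot,\cdot\rangle$ is positive semi-definite on $T_xM_j$. For $v\in L_j(x)$, the sum $\langle Hv,v\rangle+\langle H(iv),iv\rangle$ is four times the Levi form, hence zero. So $\langle Hv,v\rangle=0$, and the Cauchy--Schwarz inequality gives $\langle Hu,v\rangle=0$ for all $u\in T_xM_j$. Thus $Hu$, which is the derivative of $\nabla\rho_j$ in the direction $u$, lies in $L_j(x)^\perp=\CC\nabla\rho_j(x)$. This says that the $C^1$ map $x\mapsto[\nabla\rho_j(x)]\in\mathbb{CP}^1$ has zero differential on $M_j$. By connectedness and continuity, $L_j(x)=L_j(q)$ for all $x\in M_j$.

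The real tangent hyperplane at $x\in M_j$ therefore contains $x+L_j(q)$, and by convexity it misses $\Omega$. Hence the open set $\Omega+L_j(q)$ misses $M_j$, and so it misses $\overline{M}_j$. In particular, it does not contain $q$. Now let $B\subset V$ be a ball centered at $q$. The right-hand side of \eqref{eq:cyl} is convex, contains the non-empty set $B\cap\Omega$, and misses $\partial\Omega$. Being connected, it lies in $\Omega$.
\end{proof}

The singular part of Theorem \ref{main} follows at once.

\begin{thm}\label{singular}
If $p\in\partial\Omega$ is a generic singular point, then there is $C>0$ such that $T_\Omega(x)\geq1-C|x-p|$ for all $x\in\Omega$ near $p$.
\end{thm}

\begin{proof}
The point $p$ has index $2$, and its two complex tangent lines are distinct. Choose affine coordinates in which $p=0$ and these lines are the axes, and put $G_j=\pi_j(\Omega)$. The two cylinders of Lemma \ref{cyl} are $G_1\times\CC$ and $\CC\times G_2$. Hence $0\notin G_1$, $0\notin G_2$, and for some $\sigma>0$,
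\[
(G_1\times G_2)\cap\sigma\DD^2\subset\Omega\subset G_1\times G_2.
\]
Let $x=(a_1,a_2)\in\Omega$ with $\mu:=\max(|a_1|,|a_2|)<\sigma$. Lemma \ref{disk}, applied to the inclusion map, gives $T_\Omega(x)\geq\tanh R$ whenever $e^{2R}\mu<\sigma$. Therefore
\[
T_\Omega(x)\geq\frac{\sigma-\mu}{\sigma+\mu}\geq1-\frac{2\mu}{\sigma}.\qedhere
\]
\end{proof}

We turn to the smooth part.

\begin{thm}\label{smooth}
Let $p\in\partial\Omega$ be a smooth point or, more generally, a point at which the lines $L_j(p)$, $j\in I(p)$, all coincide. Then $\lim_{x\to p}T_\Omega(x)=1$.
\end{thm}

\begin{proof}
Choose affine coordinates $(z,w)$ in which $p=0$ and the complex tangent line at $p$ is $L=\{0\}\times\CC$. Put $G=\pi_1(\Omega)$, so that $\Omega+L=G\times\CC$. By Lemma \ref{cyl} we have $0\notin G$, and so $0\in\partial G$. After a rotation and a dilation we may assume that
\[
G\subset\{\operatorname{Re}z>0\},\qquad\Omega\subset\DD^2.
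\]
Consider the compact convex set $S=\{w:(0,w)\in\overline\Omega\}$ and its interior $D$.

\medskip
\noindent\textbf{Claim 1}: We have $0\in D$, and there is an open set $N\supset\{0\}\times D$ in $\CC^2$ such that $N\cap(G\times\CC)\subset\Omega$.

\smallskip
\noindent\emph{Proof of Claim 1}: By Lemma \ref{cyl}, $\Omega$ agrees with $G\times\CC$ near $0$, so $0\in D$. Let $q\in\{0\}\times D$. Then $q\in\partial\Omega$, because $0\notin G$. For $j\in I(q)$, the function $\rho_j$ is non-positive on $\{0\}\times D$ and vanishes at $q$. So $d\rho_j(q)$ vanishes on the complex line $L$, which means that $L_j(q)=L$. By Lemma \ref{cyl}, $\Omega$ agrees with $G\times\CC$ in a ball around $q$. Let $N$ be the union of these balls.\hfill$\square$

\medskip
Fix $R>0$. Since $\Delta_D(0,R+1)$ is a compact subset of $D$, so is $K:=\tau\Delta_D(0,R+1)$ for some $\tau>1$. Put $E=\tau D$. Then
\[
K=\Delta_E(0,R+1)\subset D\subset S\subset E,
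\]
where the last inclusion holds because $0$ is an interior point of the convex set $S$. For $\epsilon>0$, use the principal branch of $z^\epsilon$ to define
\[
f(z,w)=\bigl(z,(1-z^\epsilon)w\bigr),\qquad(z,w)\in\Omega.
\]
This map is holomorphic, and it is injective because $|z^\epsilon|<1$.

\medskip
\noindent\textbf{Claim 2}: If $\epsilon$ is small enough, then $f(\Omega)\subset G\times E$.

\smallskip
\noindent\emph{Proof of Claim 2}: Choose $\eta>0$ such that $E$ contains the $2\eta$-neighborhood of $S$. By compactness of $\overline\Omega$, there is $\delta\in(0,1)$ such that $\dist(w,S)<\eta$ whenever $(z,w)\in\Omega$ and $|z|<\delta$. Take $\epsilon$ so small that
\[
1-\delta^\epsilon<\eta\qquad\text{and}\qquad\pi\epsilon/2<\eta.
\]
Let $(z,w)\in\Omega$ and $s=1-|z|^\epsilon\in(0,1)$. If $|z|<\delta$, then $\dist(sw,S)<\eta$ because $sS\subset S$. If $|z|\geq\delta$, then $\dist(sw,S)\leq|sw|\leq1-\delta^\epsilon<\eta$. In both cases
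\[
|(1-z^\epsilon)w-sw|\leq\bigl|z^\epsilon-|z|^\epsilon\bigr|\leq\epsilon\,|\arg z|<\eta,
\]
and so $(1-z^\epsilon)w\in E$.\hfill$\square$

\medskip
Fix such an $\epsilon$. As $z\to0$ in $G$, the point $\bigl(z,u/(1-z^\epsilon)\bigr)$ tends to $(0,u)$ uniformly for $u\in K$, and $\{0\}\times K$ is a compact subset of $N$. So there is $\sigma>0$ such that this point lies in $N\cap(G\times\CC)\subset\Omega$ for all $z\in G\cap\sigma\DD$ and $u\in K$. Its image under $f$ is $(z,u)$. Therefore
\[
(G\cap\sigma\DD)\times K\subset f(\Omega)\subset G\times E.
\]

Finally, let $x\to p$ in $\Omega$. Then $(a,b):=f(x)\to(0,0)$. For $x$ close enough to $p$, we have $\Delta_G(a,R)\subset G\cap\sigma\DD$ by Lemma \ref{disk}(2). We also have $b\in\Delta_E(0,1)$, so $\Delta_E(b,R)\subset K$ by the triangle inequality. Lemma \ref{disk}(1) now gives $T_\Omega(x)\geq\tanh R$. Since $R$ was arbitrary, the theorem follows.
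\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{singular} if $p$ is singular, and Theorem \ref{smooth} if $p$ is smooth.
\end{proof}

\end{document}
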